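# Starlikeness and Polynomial Convexity in Loewner Theory

Claude

*Autonomous unpublished manuscript*

## Notation

| | |
|---|---|
| $\mathbb D_r$, $\mathbb D$ | the disc of radius $r$ about $0$, and the unit disc |
| $\mathbb B_n$, $\mathbb D^n$ | the Euclidean unit ball and the polydisc in $\mathbb C^n$ |
| $z=(z_1,z')$ | a point of $\mathbb C\times\mathbb C^{n-1}$ |
| $S$ | the univalent functions $f(z)=z+a_2z^2+\dots$ on $\mathbb D$ |
| $\mathcal P$ | the holomorphic functions $p$ on $\mathbb D$ with $p(0)=1$ and $\operatorname{Re}p>0$ |

# 1 Introduction

Loewner's method generates univalent functions by a differential equation. Questions about these functions then become questions about the states that the equation can reach. We answer two such questions, both of which involve several complex variables. The first is a conjecture on starlikeness in the unit ball. The second concerns the bodies filled by the initial coefficients of the functions in $S$.

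## 1.1 The radius of starlikeness

Let $\mathcal F$ be a family of normalized univalent mappings on $D=\mathbb B_n$ or $D=\mathbb D^n$. Its *radius of starlikeness* $r^*(\mathcal F)$ is the supremum of all $\varrho\le 1$ such that $F(\varrho D)$ is starlike with respect to $0$ for every $F\in\mathcal F$. H. Grunsky determined this number for $S$ in 1934, see [Dur83, §3.6].

**Theorem A.** $r^*(S)=\tanh(\pi/4)$.

In higher dimensions, the place of $S$ is taken by the class $S^0(D)$ of mappings with parametric representation, see [Por87], [GHK02] and Section 2.1. I. Graham, G. Kohr and M. Kohr [GKK00] proved that the Roper–Suffridge extensions [RS95]
$$\big(f(z_1),\,z'\sqrt{f'(z_1)}\big),\qquad f\in S,$$
belong to $S^0(\mathbb B_n)$ and have radius of starlikeness $\tanh(\pi/4)$. Thus $r^*(S^0(\mathbb B_n))\le\tanh(\pi/4)$, and they conjectured equality, see also [GK03, Chapter 11].

**Conjecture 1.1.1.** $r^*(S^0(\mathbb B_n))=\tanh(\pi/4)$ for $n\ge2$.

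We disprove the conjecture in every dimension, together with its analog for the polydisc.

**Theorem 1.1.2.** *For every $n\ge 2$,*
$$r^*(S^0(\mathbb B_n))<\tanh(\pi/4)\qquad\text{and}\qquad r^*(S^0(\mathbb D^n))<\tanh(\pi/4).$$

We do not determine the exact radii.

## 1.2 The coefficient bodies

The $n$-th *coefficient body* is the compact set
$$V_n=\{(a_2,\dots,a_n)\mid f\in S\}\subset\mathbb C^{n-1}.$$
A. Schaeffer and D. Spencer [SS50] showed that $V_n$ is a topological ball, related its boundary to slit mappings, and computed $V_3$. A. Pfluger [Pfl70] proved that certain sections of $V_n$ are convex. The body $V_3$ itself is not convex: it contains $(2,3)$ and $(-2,3)$, while their midpoint violates $|a_3-a_2^2|\le1$.

The Grunsky inequalities characterize the *infinite* coefficient sequences of functions in $S$, and each of them bounds the modulus of a holomorphic polynomial in the coefficients, see [Dur83, §4.3]. One would like to know whether inequalities of this form also decide the problem for *finitely many* coefficients. Recall that a compact set $K$ is *polynomially convex* if for every $b\notin K$ there is a polynomial $Q$ with $|Q(b)|>\max_K|Q|$.

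**Question 1.2.1.** Is $V_n$ polynomially convex?

We do not attribute this question to a printed source, and we know of no earlier answer for general $n$. The answer is yes, even if omitted values are prescribed. For $E\subset\mathbb C$ put
$$S(E)=\{f\in S\mid f(\mathbb D)\cap E=\emptyset\},\qquad V_n(E)=\{(a_2,\dots,a_n)\mid f\in S(E)\}.$$

**Theorem 1.2.2.** *For every $n\ge2$ and every $E\subset\mathbb C$, the set $V_n(E)$ is polynomially convex. In particular, $V_n$ is polynomially convex.*

The choice $E=\{|w|\ge e^T\}$ gives the coefficient bodies of bounded univalent functions. These are the reachable sets of the normalized Loewner equation at time $T$.

## 1.3 Outline

In Chapter 2 we prove Theorem 1.1.2. We insert a second, independent Herglotz function into the vector field behind the Roper–Suffridge extension and choose it along Grunsky's extremal trajectory.

In Chapter 3 we prove Theorem 1.2.2. We replace the coefficients by values at $n+1$ points close to $0$. This leads to an embedding problem for punctured surfaces, which is governed by plurisubharmonic functions. The two chapters are independent.

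# 2 On starlikeness in the unit ball and polydisc

## 2.1 Parametric representation

For $D=\mathbb B_n$ or $D=\mathbb D^n$, let $\mathcal M(D)$ be the set of holomorphic maps $h:D\to\mathbb C^n$ with $h(0)=0$, $Dh(0)=I_n$ and

- $\operatorname{Re}\langle h(z),z\rangle>0$ for $z\ne0$, if $D=\mathbb B_n$;
- $\operatorname{Re}(h_j(z)/z_j)>0$ whenever $|z_j|=\|z\|_\infty>0$, if $D=\mathbb D^n$.

Suppose that $h(\cdot,t)\in\mathcal M(D)$ depends measurably on $t\ge0$, and solve
$$\dot\Phi_t=-h(\Phi_t,t),\qquad\Phi_0(z)=z.$$
Then $F=\lim_{t\to\infty}e^t\Phi_t$ exists and is univalent. We say that $h$ *generates* $F$. The class $S^0(D)$ consists of all such limits, see [Por87] and [GK03, Chapter 8].

We need the following part of the characterization of starlike mappings by Matsuno and Suffridge, see [GK03, Chapter 6].

**Theorem 2.1.1.** *Let $F\in S^0(D)$, let $W=(DF)^{-1}F$, and suppose that $F(\varrho D)$ is starlike with respect to $0$.*

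*a) If $D=\mathbb B_n$, then $\operatorname{Re}\langle W(z),z\rangle\ge0$ for $\|z\|<\varrho$.*

*b) If $D=\mathbb D^n$, then $\operatorname{Re}(W_j(z)/z_j)\ge0$ whenever $0<|z_j|=\|z\|_\infty<\varrho$.*

## 2.2 An extension with two Herglotz functions

Let $p_t,q_t\in\mathcal P$ depend continuously on $t\ge0$, and let $\varphi_t$ solve
$$\dot\varphi_t=-\varphi_t\,p_t(\varphi_t),\qquad\varphi_0(\zeta)=\zeta\in\mathbb D.$$
Integrating this equation and its derivative with respect to $\zeta$ gives
$$\frac{\varphi_t(\zeta)}{\zeta}=\exp\Big(-\int_0^tp_s(\varphi_s)\,ds\Big),\qquad 
\frac{\zeta\varphi_t'(\zeta)}{\varphi_t(\zeta)}=\exp\Big(-\int_0^t\varphi_s\,p_s'(\varphi_s)\,ds\Big).\tag{2.1}$$
Since $\varphi_t=O(e^{-t})$ locally uniformly, we can define the holomorphic functions
$$f=\lim_{t\to\infty}e^t\varphi_t\in S,\qquad G=\int_0^\infty\big(1-q_t(\varphi_t)\big)\,dt,$$
$$P(\zeta)=\frac{f(\zeta)}{\zeta f'(\zeta)},\qquad N(\zeta)=1-\zeta P(\zeta)G'(\zeta).$$

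**Lemma 2.2.1.** *Let $n\ge2$.*

*a) There is $F\in S^0(\mathbb B_n)$ with*
$$(DF(z))^{-1}F(z)=\Big(z_1P(z_1),\ \frac{z'}2\big[P(z_1)+z_1P'(z_1)+N(z_1)\big]\Big).$$

*b) There is $F\in S^0(\mathbb D^n)$ with*
$$(DF(z))^{-1}F(z)=\big(z_1P(z_1),\,z'N(z_1)\big).$$

*Proof.* a) Put
$$m_t(\zeta)=\tfrac12\big(p_t(\zeta)+\zeta p_t'(\zeta)+q_t(\zeta)\big),\qquad h(z,t)=\big(z_1p_t(z_1),\,z'm_t(z_1)\big).$$
Then $h(0,t)=0$ and $Dh(0,t)=I_n$. Fix $z_1$ and write $x=|z_1|$. The quantity
$$\operatorname{Re}\langle h(z,t),z\rangle=x^2\operatorname{Re}p_t(z_1)+\|z'\|^2\operatorname{Re}m_t(z_1)$$
is an affine function of $\|z'\|^2\in[0,1-x^2]$. At the left endpoint it is nonnegative, and it is positive there if $z_1\neq0$. By the Schwarz–Pick estimate $(1-x^2)|p_t'(z_1)|\le2\operatorname{Re}p_t(z_1)$, its value at the right endpoint is at least
$$\frac{(1-x)^2}{2}\operatorname{Re}p_t(z_1)+\frac{1-x^2}{2}\operatorname{Re}q_t(z_1)>0.$$
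Hence $h(\cdot,t)\in\mathcal M(\mathbb B_n)$.

The mapping generated by $h$ is $F(z)=(f(z_1),z'g(z_1))$, where
$$g=\exp\int_0^\infty\big(1-m_t(\varphi_t)\big)\,dt.$$
For any mapping of this form,
$$(DF)^{-1}F=\Big(\frac f{f'},\ z'\Big(1-\frac{g'}g\,\frac f{f'}\Big)\Big).\tag{2.2}$$
By (2.1) we have $g^2=f'e^G$, so $2g'/g=f''/f'+G'$. Moreover, $ff''/(f')^2=1-(\zeta P)'$. Inserting these identities into (2.2) proves a).

b) The vector field $(z_1p_t(z_1),\,z'q_t(z_1))$ belongs to $\mathcal M(\mathbb D^n)$ and generates $(f(z_1),\,z'e^{G(z_1)})$. Apply (2.2) with $g=e^G$. $\square$

**Remark 2.2.2.** For $q_t\equiv1$, the vector field in a) and the positivity estimate are those of [GKK00]. For $q_t=p_t$ we obtain $g=\sqrt{f'f/\zeta}$, one of the extensions of Graham, Hamada, Kohr and Suffridge [GHKS02]. Both of these extensions preserve starlikeness, so a counterexample requires a different $q_t$.

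## 2.3 The choice of the driving functions

For the rest of this chapter, let $r=\tanh(\pi/4)$. The function $p_t$ below is the classical extremal control for Theorem A.

**Lemma 2.3.1.** *The functions $p_t$ and $q_t$ can be chosen such that*
$$P(r)=i\qquad\text{and}\qquad N(r)=-\int_0^{\pi/2}(\alpha-\tanh\alpha)\cos\alpha\,d\alpha<0.$$

*Proof.* The map $x\mapsto(1+x)/(1-x)$ sends the circle $|x|=\tanh(\alpha/2)$, $\alpha>0$, onto the circle with center $\cosh\alpha$ and radius $\sinh\alpha$. So, given $w$ with $|w|=\tanh(\alpha/2)$ and $\theta\in\mathbb R$, there is a unique $\kappa\in\partial\mathbb D$ such that $k(\zeta)=(1+\kappa\zeta)/(1-\kappa\zeta)$ satisfies
$$k(w)=\cosh\alpha+e^{i\theta}\sinh\alpha.$$
The number $\kappa$ depends continuously on $(w,\theta)$. Since $\zeta k'=(k^2-1)/2$, we have
$$wk'(w)=e^{i\theta}\sinh\alpha\,(\cosh\alpha+\sinh\alpha\cos\theta).\tag{2.3}$$

Define $\alpha(t)$ by $\tanh\alpha(t)=e^{-t}\tanh(\pi/2)$. It decreases from $\pi/2$ to $0$, and
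$$\dot\alpha=-\sinh\alpha\cosh\alpha.$$
Define $w(t)$ by
$$\dot w=-w\,(\cosh\alpha+i\sinh\alpha),\qquad w(0)=r.$$
The functions $\log|w|$ and $\log\tanh(\alpha/2)$ agree at $t=0$, and both have derivative $-\cosh\alpha$. Thus $|w|=\tanh(\alpha/2)$ for all $t$.

Let $p_t$ be the function $k$ for the data $(w(t),\pi/2)$, and let $q_t$ be the function $k$ for the data $(w(t),\pi-\alpha(t))$. Then $\dot w=-wp_t(w)$, so $\varphi_t(r)=w(t)$. Formula (2.3) becomes
$$wp_t'(w)=-i\dot\alpha,\qquad e^{i\alpha}\,wq_t'(w)=\dot\alpha\,(1-\tanh\alpha\cos\alpha).\tag{2.4}$$
The first of these identities and (2.1) give
$$\frac{r\varphi_t'(r)}{w(t)}=e^{i(\alpha(t)-\pi/2)}.$$
Letting $t\to\infty$ yields $P(r)=i$, and consequently $rP(r)\varphi_t'(r)=w(t)e^{i\alpha(t)}$. The second identity in (2.4) now gives
$$N(r)=1+\int_0^\infty q_t'(w)\,rP(r)\varphi_t'(r)\,dt=1-\int_0^{\pi/2}(1-\tanh\alpha\cos\alpha)\,d\alpha.$$
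As $\int_0^{\pi/2}\alpha\cos\alpha\,d\alpha=\pi/2-1$, this is the stated value. It is negative because $\tanh\alpha<\alpha$ for $\alpha>0$. $\square$

## 2.4 Proof of Theorem 1.1.2

Choose $p_t$ and $q_t$ as in Lemma 2.3.1.

*Case 1: the unit ball.* Take $F$ from Lemma 2.2.1 a), and let $W=(DF)^{-1}F$. For $0\le s\le r$, the point
$$z(s)=\big(s,\sqrt{r^2-s^2},0,\dots,0\big)$$
has norm $r$. Put
$$u(s)=\operatorname{Re}\langle W(z(s)),z(s)\rangle=s^2\operatorname{Re}P(s)+\frac{r^2-s^2}2\operatorname{Re}\big[P(s)+sP'(s)+N(s)\big].$$
Since $\operatorname{Re}P(r)=0$, we have $u(r)=0$ and
$$u'(r)=r^2\operatorname{Re}P'(r)-r\big(r\operatorname{Re}P'(r)+N(r)\big)=-rN(r)>0.$$
Hence $u(s)<0$ for some $s<r$. By continuity, there is a point $z$ with $\|z\|<r$ and $\operatorname{Re}\langle W(z),z\rangle<0$. Theorem 2.1.1 a) gives $r^*(S^0(\mathbb B_n))\le\|z\|<r$.

*Case 2: the polydisc.* Take $F$ from Lemma 2.2.1 b), and choose $s\in(0,r)$ with $\operatorname{Re}N(s)<0$. At $z=(s,s,0,\dots,0)$ we have $W_2(z)/z_2=N(s)$. Theorem 2.1.1 b) gives $r^*(S^0(\mathbb D^n))\le s<r$. $\square$

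# 3 The polynomial convexity of the coefficient bodies

## 3.1 Extremal length and conformal embeddings

Theorem 1.2.2 is not a formal consequence of the Grunsky inequalities, since finite-dimensional projections of $S$ need not be polynomially convex.

**Example 3.1.1.** For fixed $z_0\in\mathbb D\setminus\{0\}$, the values $\log(f(z_0)/z_0)$, $f\in S$, fill a closed disc of radius $\log\frac{1+|z_0|}{1-|z_0|}$, see [Dur83, §10.9]. If this radius exceeds $\pi$, then $\{f(z_0)\mid f\in S\}$ contains a circle about $0$. It does not contain $0$. $\bigstar$

A *multicurve* $C$ on a Riemann surface $X$ is a finite family of disjoint simple closed curves with positive weights. For a conformal metric $\sigma$, let $\ell_\sigma(C)$ be the weighted sum of the infimal lengths in their free homotopy classes. The *extremal length* of $C$ is
$$\operatorname{Ext}_X(C)=\sup_\sigma\frac{\ell_\sigma(C)^2}{\operatorname{area}_\sigma(X)},$$
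where $\sigma$ ranges over the metrics of finite positive area. Curves that bound a disc or surround a single puncture do not contribute.

We use three known results. The first is due to J. Kahn, K. Pilgrim and D. Thurston and builds on work of M. Ioffe.

**Theorem 3.1.2** (Theorem 1 in [KPT22]). *Let $R$ and $X$ be connected Riemann surfaces of finite topological type. Let $\iota:R\to X$ be an orientation-preserving topological embedding whose image is not contained in a disc or a once-punctured disc in $X$. Then $\iota$ is homotopic to a conformal embedding if and only if*
$$\operatorname{Ext}_X(\iota(C))\le\operatorname{Ext}_R(C)$$
*for all multicurves $C$ on $R$.*

**Theorem 3.1.3** (Liu and Su [LS17], Miyachi [Miy17]). *Let $X_0$ be a sphere with finitely many, and at least four, punctures, and let $C$ be a multicurve on $X_0$. Then*
$$[\psi:X_0\to X]\longmapsto\operatorname{Ext}_X(\psi(C))$$
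*is a continuous plurisubharmonic function on the Teichmüller space of $X_0$.*

**Theorem 3.1.4** (Theorem 4.3.4 in [Hör90], applied to a ball). *Let $U$ be an open ball in $\mathbb C^m$, let $K\subset U$ be compact, and let $b\in U$. If a plurisubharmonic function $u$ on $U$ satisfies $u(b)>\max_Ku$, then some polynomial $Q$ satisfies $|Q(b)|>\max_K|Q|$.*

**Remark 3.1.5.** Masumoto and Shiba [MS] use extremal length to describe the closed surfaces into which a given open surface embeds. Shiga [Shi84] uses the Grunsky inequalities to study the polynomial convexity of Bers embeddings.

## 3.2 From coefficients to interpolation

We first reduce Theorem 1.2.2 to finite sets $E$. By Hurwitz's theorem, $S(E)$ is compact. The finite intersection property then shows that $V_n(E)$ is the intersection of the sets $V_n(E')$ over all finite $E'\subset E$. Intersections preserve polynomial convexity, so we may assume that $E$ is finite. We may also assume that $V_n(E)\neq\emptyset$, and hence $0\notin E$.

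For $a=(a_2,\dots,a_n)$ write
$$T_a(z)=z+a_2z^2+\dots+a_nz^n.$$
Let $V_n(E,r)$ be the set of all $a$ for which there is a univalent $f:\mathbb D_r\to\mathbb C\setminus E$ with $f=T_a+O(z^{n+1})$.

Fix $b\notin V_n(E)$. There is $r\in(0,1)$ with $b\notin V_n(E,r)$. Otherwise we could let $r\to1$ and obtain, by normality and Hurwitz's theorem, a function in $S(E)$ with initial coefficients $b$. Fix this $r$, and fix an open ball $U\subset\mathbb C^{n-1}$ about $0$ that contains $V_n(E)$ and $b$.

For $0<\varepsilon<r/4$ put
$$Z_\varepsilon=\{z\mid z^{n+1}=\varepsilon^{n+1}\}.$$
An *interpolant* for $a\in U$ is a univalent function $f:\mathbb D_r\to\mathbb C\setminus E$ with $f=T_a$ on $Z_\varepsilon$. Let $K_\varepsilon$ be the set of all $a\in U$ that have an interpolant.

**Lemma 3.2.1.** *For all sufficiently small $\varepsilon$:*

*a) $V_n(E)\subset K_\varepsilon$;*

*b) $b\notin K_\varepsilon$;*

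*c) every interpolant $f$ for any $a\in U$ satisfies $|f'-1|\le\frac12$ on $\mathbb D_{2\varepsilon}$.*

*Proof.* a) As $S(E)$ is compact, there is $c>0$ such that
$$|f(z)-f(w)|\ge c|z-w|\qquad\text{and}\qquad\operatorname{dist}(f(z),E)\ge c$$
for all $f\in S(E)$ and $|z|,|w|\le r$.

Let $f=\sum a_kz^k\in S(E)$ and $a=(a_2,\dots,a_n)$. On $Z_\varepsilon$, the difference $f-T_a$ agrees with the polynomial
$$e(z)=\sum_{k=0}^n\Big(\sum_{m\ge1}a_{m(n+1)+k}\,\varepsilon^{m(n+1)}\Big)z^k.$$
Since $|a_j|\le j$, the coefficients of $e$ tend to $0$ with $\varepsilon$, uniformly in $f$. So $f-e$ is an interpolant for $a$ when $\varepsilon$ is small.

b), c) Let $\varepsilon_m\to0$, and let $f_m$ be an interpolant for $a^{(m)}\in K_{\varepsilon_m}$. Write $f_m=A_m+B_mg_m$ with $g_m(0)=0$ and $g_m'(0)=1$. After passing to a subsequence, $a^{(m)}\to a\in\overline U$, and $g_m$ converges locally uniformly to a normalized univalent function $g$ on $\mathbb D_r$.

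At two points of $Z_{\varepsilon_m}$, the difference quotients of $g_m$ and of $T_{a^{(m)}}$ both tend to $1$. Hence $B_m\to1$. Comparing values at one of these points gives $A_m\to0$. Thus $f_m\to g$, and $g$ omits $E$ by Hurwitz's theorem.

For $k\le n$, the functions $f_m$ and $T_{a^{(m)}}$ have the same divided difference at $k+1$ points of $Z_{\varepsilon_m}$. By Cauchy's formula, these divided differences converge to the $k$-th Taylor coefficients of $g$ and of $T_a$. Therefore $a\in V_n(E,r)$, and in particular $a\ne b$. Also, $f_m'-1$ tends to $0$ uniformly on $\mathbb D_{2\varepsilon_m}$.

It follows that neither b) nor c) can fail along a sequence $\varepsilon_m\to0$. $\square$

**Proposition 3.2.2.** *For all sufficiently small $\varepsilon$, the set $K_\varepsilon$ is an intersection of sets of the form $\{a\in U\mid u(a)\le c\}$, with $u$ plurisubharmonic on $U$ and $c\in\mathbb R$.*

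*Proof.* (i) We construct a holomorphic family of punctured spheres. Choose a smooth function $\chi$ that equals $1$ on $\overline{\mathbb D}$ and has compact support in $\mathbb D_2$. Put
$$\psi_a(z)=z+\chi(z/\varepsilon)\,\big(T_a(z)-z\big).$$
Uniformly for $a\in U$, the map $\psi_a-\mathrm{id}$ has size $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$. Take $\varepsilon$ so small that these are at most $\varepsilon/2$ and $1/2$, that $E\cap\mathbb D_{4\varepsilon}=\emptyset$, and that Lemma 3.2.1 applies.

Then $\psi_a$ is a quasiconformal diffeomorphism of $\mathbb C$. It maps
$$X_0=\mathbb C\setminus(E\cup Z_\varepsilon)\qquad\text{onto}\qquad X_a=\mathbb C\setminus\big(E\cup T_a(Z_\varepsilon)\big).$$
These are spheres with at least $n+2\ge4$ punctures. Both $\partial\psi_a$ and $\bar\partial\psi_a$ are affine in $a$, and $|\partial\psi_a|\ge1/2$. So the Beltrami coefficient of $\psi_a$ depends holomorphically on $a$. Hence
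$$\tau(a)=[\psi_a:X_0\to X_a]$$
is a holomorphic map from $U$ into the Teichmüller space of $X_0$.

(ii) Let $R=\mathbb D_r\setminus Z_\varepsilon$. Let $j$ be a radial homeomorphism of $\mathbb D_r$ onto $\mathbb D_{3\varepsilon}$ that is the identity on $\mathbb D_{2\varepsilon}$, and define the embedding
$$\iota_a=\psi_a\circ j:R\to X_a.$$
We claim that $a\in K_\varepsilon$ if and only if $\iota_a$ is homotopic to a conformal embedding.

Let $f$ be an interpolant for $a$. As $f$ is injective, it maps $R$ into $X_a$. On $\mathbb D_{2\varepsilon}$ consider
$$H_s=(1-s)f+s\psi_a,\qquad 0\le s\le1.$$
By Lemma 3.2.1 c), the map $H_s-\mathrm{id}$ has Lipschitz constant at most $1/2$, so $H_s$ is injective. It agrees with $T_a$ on $Z_\varepsilon$. Comparison with a point of $Z_\varepsilon$ gives
$$|H_s(z)-z|\le\frac\varepsilon2+\frac{3\varepsilon}2,$$
so $H_s$ takes its values in $\mathbb D_{4\varepsilon}$ and omits $E$. Thus $H_s$ is a homotopy of maps from $\mathbb D_{2\varepsilon}\setminus Z_\varepsilon$ to $X_a$. The inclusion of $\mathbb D_{2\varepsilon}\setminus Z_\varepsilon$ in $R$ is a homotopy equivalence, so $f|_R$ is homotopic to $\iota_a$.

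Conversely, let $f:R\to X_a$ be a conformal embedding homotopic to $\iota_a$. An injective holomorphic function has no essential isolated singularities, so $f$ extends to an injective meromorphic function on $\mathbb D_r$. Let $z\in Z_\varepsilon$. By the homotopy, the image of every sufficiently small positively oriented circle about $z$ has winding number $1$ about $T_a(z)$. This number would be $-1$ if $z$ were a pole, and $0$ if $f(z)$ were finite and different from $T_a(z)$. Therefore $f(z)=T_a(z)$, and $f$ is an interpolant. This proves the claim.

(iii) The image of $\pi_1(R)$ in $\pi_1(X_a)$ is free of rank $n+1$. In particular it is not cyclic, so Theorem 3.1.2 applies to $\iota_a$. Together with (ii), it gives
$$K_\varepsilon=\bigcap_C\big\{a\in U\mid u_C(a)\le\operatorname{Ext}_R(C)\big\},\qquad u_C(a)=\operatorname{Ext}_{X_a}\big(\psi_a(j(C))\big),$$
where $C$ runs through the multicurves on $R$. Each $u_C$ is the composition of $\tau$ with a function from Theorem 3.1.3, and hence is plurisubharmonic. $\square$

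## 3.3 Proof of Theorem 1.2.2

Let $b\notin V_n(E)$, and choose $r$, $U$ and a small $\varepsilon$ as in Section 3.2. By Lemma 3.2.1, the set $K_\varepsilon$ contains $V_n(E)$ but not $b$. Proposition 3.2.2 provides a plurisubharmonic function $u$ on $U$ with
$$u(b)>\max_{V_n(E)}u.$$
By Theorem 3.1.4, there is a polynomial $Q$ with $|Q(b)|>\max_{V_n(E)}|Q|$. $\square$

## 3.4 Some consequences

The first consequence is a maximum principle for univalent continuation.

**Corollary 3.4.1.** *Let $a:\overline{\mathbb D}\to\mathbb C^{n-1}$ be continuous, and holomorphic in $\mathbb D$. If $a(\lambda)\in V_n(E)$ for $|\lambda|=1$, then $a(\lambda)\in V_n(E)$ for all $\lambda\in\mathbb D$.*

*Proof.* Apply the maximum principle to $Q\circ a$ for all polynomials $Q$, and use Theorem 1.2.2. $\square$

Nothing is assumed here about how the higher coefficients depend on $\lambda$.

Next, write
$$\lambda\cdot a=(\lambda a_2,\lambda^2a_3,\dots,\lambda^{n-1}a_n).$$
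The transformation $f\mapsto f(\lambda z)/\lambda$ shows that $\lambda\cdot V_n\subset V_n$ for $|\lambda|\le1$. We say that a nonzero polynomial $Q$ has *weight* $d$ if $Q(\lambda\cdot a)=\lambda^dQ(a)$, and we put $\|Q\|=\max_{V_n}|Q|$. Finally, let
$$\varrho(a)=\sup\{s>0\mid s\cdot a\in V_n\}.$$
This is the largest radius of univalence attainable by a power series beginning with $T_a$.

**Corollary 3.4.2.** *We have*
$$\frac1{\varrho(a)}=\sup\Big\{\Big(\frac{|Q(a)|}{\|Q\|}\Big)^{1/d}\ \Big|\ Q\text{ has weight }d\ge1\Big\}.\tag{3.1}$$
*The function $-\log\varrho$ is plurisubharmonic on $\mathbb C^{n-1}$, and the interior of $V_n$ is a Runge domain of holomorphy.*

*Proof.* Suppose that $|Q(a)|\le\|Q\|$ for every polynomial that has a weight. We show that $a\in V_n$.

Decompose an arbitrary polynomial as $A=\sum_dA_d$ according to weight. Averaging over rotations gives $\|A_d\|\le\|A\|$. Hence
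$$|A(t\cdot a)|\le\frac{\|A\|}{1-t},\qquad0<t<1.$$
Apply this to $A^m$, take $m$-th roots and let $m\to\infty$. We obtain $|A(t\cdot a)|\le\|A\|$, so $t\cdot a\in V_n$ by Theorem 1.2.2. Letting $t\to1$ gives $a\in V_n$. Applying this criterion to $s\cdot a$ proves (3.1).

If $\varrho(a)>s$, then $T_a$ is the initial part of a function that is univalent near $\overline{\mathbb D_s}$. Small polynomial perturbations of this function remain univalent on $\mathbb D_s$. Thus $-\log\varrho$ is upper semicontinuous. By (3.1) it is a supremum of plurisubharmonic functions, so it is plurisubharmonic.

The open set $\{\varrho>1\}$ lies in $V_n$. Conversely, every interior point $a$ of $V_n$ satisfies $s\cdot a\in V_n$ for some $s>1$. So the interior of $V_n$ is $\{\varrho>1\}$, which is pseudoconvex. It is connected, since $t\mapsto t\cdot a$ joins $0$ to $a$. It is exhausted by the polynomially convex sets $t\cdot V_n$, $t<1$, and is therefore Runge by the Oka–Weil theorem. $\square$

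# 4 Further problems

The counterexamples of Chapter 2 are linear in $z'$, and we have no reason to believe that they are extremal.

**Question 4.1.** What are the values of $r^*(S^0(\mathbb B_n))$ and $r^*(S^0(\mathbb D^n))$? Do they depend on $n\ge2$?

Theorem 1.2.2 separates $V_n$ from exterior points. The corresponding question for boundary points is not decided by our proof.

**Question 4.2.** Is every point of $\partial V_n$ the unique point of $V_n$ at which some polynomial attains its maximum modulus?
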